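# Two-Dimensional Vortex Sheets for the Nonisentropic Euler Equations: Large Data and Passage Through the Exceptional Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which smooth initial data, of arbitrary size, generate a stable vortex sheet in a two-dimensional polytropic gas. Here stability means local existence together with Lipschitz dependence on the data, up to a finite loss of derivatives. The velocity jump must exceed Miles' threshold. It may take the exceptional value $\sqrt2(c_++c_-)$, excluded by Morando–Trebeschi–Wang, exactly when it crosses that value transversally along the double characteristic. This condition is generic. Away from the exceptional value, the loss of seven derivatives is reduced to one for sufficiently regular data, and arbitrary pressure laws can be treated. The proof factors the linearized boundary operator into an invertible operator and an effectively hyperbolic one.

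**Keywords:** Nonisentropic fluid, compressible vortex sheet, large data, effective hyperbolicity, Nash–Moser theorem.

**Mathematics Subject Classification:** 35L65, 76N10, 35Q35, 35R35, 76E17.

## 1. Introduction and the Main Results

Let $\mathbb X$ be $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. Consider a polytropic gas in $\mathbb X\times\mathbb R$ with pressure $p=e^P$, velocity $\boldsymbol u=(v,u)$, entropy $S$ and density $\rho=Ap^{1/k}e^{-S/k}$, where $A>0$ and $k>1$. With $\theta=p/\rho$, the Euler equations read
$$
(\partial_t+\boldsymbol u\cdot\nabla)P+k\nabla\cdot\boldsymbol u=0,\quad
(\partial_t+\boldsymbol u\cdot\nabla)\boldsymbol u+\theta\nabla P=0,\quad
(\partial_t+\boldsymbol u\cdot\nabla)S=0. \tag{1.1}
$$
The sound speed is $c=\sqrt{k\theta}$. A *vortex sheet* solves (1.1) classically on both sides of a front $x_2=\varphi(t,x_1)$, on which
$$
\partial_t\varphi=u_N^+=u_N^-,\qquad [P]:=P^+-P^-=0 .
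$$
Here $u_N=\boldsymbol u\cdot N$ and $N=(-\partial_{x_1}\varphi,1)$.

We straighten the front by setting $x=x_1$ and $y=x_2-\varphi$, so that $U^\pm=(P,v,u,S)^\pm$ is defined for $\pm y>0$. Put
$$
\nabla^\varphi=(\partial_x-\varphi_x\partial_y,\partial_y),\qquad D=\partial_t+v\partial_x+(u_N-u_N|_{y=0})\partial_y .
$$
The problem becomes
$$
\begin{aligned}
\mathbb L(U,\varphi)&:=(DP+k\nabla^\varphi\cdot\boldsymbol u,\ D\boldsymbol u+\theta\nabla^\varphi P,\ DS)=0&&\text{if }\pm y>0,\\
\mathbb B(U,\varphi)&:=(\varphi_t-u_N^+,\ \varphi_t-u_N^-,\ [P])=0&&\text{if }y=0,\\
(U,\varphi)|_{t=0}&=(U_0,\varphi_0)=:\mathsf a_0 .
\end{aligned}\tag{1.2}
$$
The components of $\mathbb B$ are denoted by $\mathbb B_+,\mathbb B_-,\mathbb B_0$.

Fix constant states $\bar U^\pm=(\bar P,\bar v^\pm,0,\bar S^\pm)$. Sobolev norms of a state $U$ always mean those of $U^\pm-\bar U^\pm$ on the two sides. We write $\mathcal X^s_T$ for the space of pairs $(U,\varphi)\in H^s\times H^{s+1}$ on $0<t<T$, and $\mathcal X^s$ when $t\in\mathbb R$. For the data we use
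$$
[\![\mathsf a_0]\!]_\mu=\|U_0\|_{H^{\mu+1/2}}+\|\varphi_0\|_{H^{\mu+1}} .
$$
The equations $\mathbb L=0$ and $\mathbb B_+=0$ express time derivatives at $t=0$ in terms of the data. We denote by $\mathcal D^\mu$ the set of data with $[\![\mathsf a_0]\!]_\mu<\infty$ that satisfy the compatibility conditions $\partial_t^j\mathbb B|_{t=0}=0$ for $j<\mu$. The set $\mathcal D^\infty=\bigcap_\mu\mathcal D^\mu$ carries the $H^\infty$ topology.

On the front, let $b=(1+\varphi_x^2)^{-1/2}$. The size of the velocity jump is $\mathsf V=|v^+-v^-|/b$. Set
$$
\mathsf V_M=(c_+^{2/3}+c_-^{2/3})^{3/2},\qquad G=\mathsf V-\sqrt2\,(c_++c_-),
$$
$$
\lambda_0=\frac{c_-v^++c_+v^-}{c_++c_-},\qquad X_0=\partial_t+\lambda_0\partial_x .
$$
We call a datum *admissible* if, for some $c_0>0$,
$$
\mathsf V-\mathsf V_M\ge c_0\quad\text{and}\quad |G|+|X_0G|\ge c_0\qquad\text{on the initial front.} \tag{1.3}
$$

**Theorem 1.1.** *For all $K,c_0>0$ there are integers $\ell\ge1$ and $\mu_0$ with the following property. Let $\mathsf a_0\in\mathcal D^{\mu_0}$ satisfy $[\![\mathsf a_0]\!]_8\le K$ and (1.3). Then there are $T,\delta,C>0$ such that, for every integer $\mu\ge\mu_0$, each datum $\mathsf a_0'\in\mathcal D^\mu$ with $[\![\mathsf a_0'-\mathsf a_0]\!]_{\mu_0}\le\delta$ generates a solution $\mathsf u'\in\mathcal X_T^{\mu-\ell}$ of (1.2). This solution is unique in $\mathcal X_T^{\mu_0-\ell}$, and any two such solutions satisfy*
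$$
\|\mathsf u'-\mathsf u''\|_{\mathcal X^4_T}\le C[\![\mathsf a_0'-\mathsf a_0'']\!]_{\mu_0}. \tag{1.4}
$$
*If $|G|\ge c_0$ on the initial front, one can take $\ell=1$, and $\mu_0$ is then an absolute constant.*

Condition (1.3) cannot be weakened. Call $\mathsf a_0\in\mathcal D^\infty$ *stable* if, for some $T$, $C$ and $\mu_0$, all data in a neighborhood of $\mathsf a_0$ in $\mathcal D^\infty$ have solutions in $\mathcal X_T^\infty$ that obey (1.4).

**Theorem 1.2.** *A datum in $\mathcal D^\infty$ is stable if and only if it is admissible. If $\mathbb X$ is the circle, or if $\mathbb X=\mathbb R$ and $G\ne0$ at the state $\bar U$, the admissible data are open and dense in $\{\mathsf a_0\in\mathcal D^\infty:\inf(\mathsf V-\mathsf V_M)>0\}$.*

The method also covers two different fluids with arbitrary smooth laws $\rho=\rho_\pm(p,S)>0$, $\partial_p\rho_\pm>0$. Equations (1.1) then hold with the variable coefficient $k=\rho c^2/p$. Let $R(m)=\sqrt{m^2-1}$ be the branch that is holomorphic off $[-1,1]$ and asymptotic to $m$ at infinity. Define
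$$
\mathfrak D(\lambda)=k_+\mathsf m_+^2R(\mathsf m_-)+k_-\mathsf m_-^2R(\mathsf m_+),\qquad \mathsf m_\pm=\frac{\lambda-v^\pm}{bc_\pm}. \tag{1.5}
$$
This function is holomorphic off the intervals $I_\pm=[v^\pm-bc_\pm,v^\pm+bc_\pm]$. When $\mathsf V>c_++c_-$, these intervals are separated by an open interval $J$.

**Theorem 1.3.** *For general pressure laws, suppose that $\mathsf V>c_++c_-$ and that $\mathfrak D$ has three distinct zeros in $J$. Assume this at every point of the initial front, and also at $\bar U$ if $\mathbb X=\mathbb R$. Then the conclusions of Theorem 1.1 hold with $\ell=1$ and an absolute constant $\mu_0$.*

Miles [15] found that planar sheets with $0<\mathsf V<\mathsf V_M$ are violently unstable; see also Coulombel–Morando [4]. For isentropic flow near a supersonic planar sheet, Coulombel–Secchi proved linear stability [5], existence [6] and uniqueness [7].

The closest result to ours is that of Morando–Trebeschi–Wang [18], which rests on the linear estimates in [17]. It treats small perturbations of a planar sheet with $\mathsf V>\mathsf V_M$ and $G\ne0$. For $\mu\ge13$, it gives solutions in $H^{\mu-7}\times H^{\mu-6}$. The case $G=0$, where the Lopatinskiĭ determinant has a double root, is left open there and in Huang–Wang–Yuan [10]. It is still excluded in the recent work of Li–Xu [13]. Ruan–Trakhinin [21] remark that the results of [17, 18] extend to general pressure laws and that smallness could be traded for a short existence time. Theorem 1.3 is a precise statement of this kind.

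For $\mathbb X=\mathbb R$ and $\mathsf a_0=(\bar U,0)$, a dilation makes $T$ in Theorem 1.1 arbitrary. For $\mu\ge\mu_0$ we thus obtain the result of [18] with $\mu-1$ in place of $\mu-7$, and with smallness in one fixed norm. We have not optimized $\mu_0$ and claim nothing new for $13\le\mu<\mu_0$. Nor have we optimized $\ell$ when $G$ vanishes. Note that if $G$ changes sign along the initial front, its zeros survive every small perturbation. A generic large-data result therefore has to deal with the double root.

To do so, we reduce the linearized problem to a $3\times3$ system on the front. We write its operator as an invertible operator times a triangular one, which contains a third-order hyperbolic equation. Under (1.3), the double characteristics of that equation are effectively hyperbolic. Weighted estimates of the kind introduced by Oleinik [19] then apply, whatever the lower-order terms are. The converse uses asymptotic solutions in the manner of Lax [12] and Ivrii–Petkov [11].

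Section 2 derives the effective linear problem, and Section 3 solves it. Section 4 treats compatible data and proves the density statement. Theorems 1.1 and 1.3 are proved in Section 5, and the necessity of (1.3) in Section 6.

## 2. The Effective Linear Problem and Its Symbol

### 2.1. The effective linear problem

Let $\mathsf a=(U,\varphi)\in\mathcal X^\infty$ be a basic state. It need not satisfy any equation. For a variation $(\dot U,\psi)$ we use Alinhac's good unknown [1],
$$W=\dot U-\psi\partial_yU=(q,\boldsymbol w,w_3).$$
The operator $\mathbb L-\mathbb B_\pm\partial_yU$ is exactly (1.1) written in the variables $(t,x,y)$. Differentiating therefore gives
$$
\begin{gathered}
\mathbb L'=\mathcal LW+\psi\,\partial_y\mathbb L(\mathsf a)+\mathbb B_\pm'\,\partial_yU,\\
\mathbb B'_\pm=(D_\pm+\alpha_\pm)\psi-\boldsymbol w^\pm\cdot N,\qquad \mathbb B_0'=[q]+\alpha_0\psi .
\end{gathered}\tag{2.1}
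$$
Here $D_\pm=\partial_t+v^\pm\partial_x$, $\alpha_\pm=-\partial_yu_N^\pm$, $\alpha_0=[\partial_yP]$, and
$$
\mathcal LW=(Dq+k\nabla^\varphi\cdot\boldsymbol w,\ D\boldsymbol w+\theta\nabla^\varphi q,\ Dw_3)+\mathcal CW,
$$
where the matrix $\mathcal C$ is linear in $\nabla^\varphi U$. The effective linear problem is
$$
\mathcal LW=f,\qquad \mathbb B'=g,\qquad (W,\psi)=0\ \text{ for }t<0. \tag{2.2}
$$

### 2.2. Reformulation

As in [6, 8], we use a normal variable that is transported by the flow. On each side solve $Dy'=0$ with $y'|_{t=0}=|y|$. For $|t|\le t_0$, where $t_0$ depends only on a bound for $\|\mathsf a\|_{\mathcal X^8}$, the functions $(t,x,y')$ are coordinates, and $y'=0$ on the front.

Let $w_1$ and $w_2$ be the components of $\boldsymbol w$ tangent and normal to the level curves of $y'$. Writing $y>0$ for $y'$, we obtain on each side
$$
\mathcal LW=\big(Dq+k(b\partial_xw_1+\partial_nw_2),\ Dw_1+\theta b\partial_xq,\ Dw_2+\theta\partial_nq,\ Dw_3\big)+\mathcal CW. \tag{2.3}
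$$
Now $D=\partial_t+v\partial_x$ and $\partial_n=n_1\partial_x+n_2\partial_y$, and $\mathcal C$ is a new matrix. The functions $b,n_2,k,\theta$ have positive lower bounds. After rescaling $g_\pm$, the boundary conditions are
$$
w_2^\pm\mp b(D_\pm+\alpha_\pm)\psi=g_\pm,\qquad [q]+\alpha_0\psi=g_0. \tag{2.4}
$$

Transport, composition and inversion satisfy tame estimates (see [9, Appendix A] for the last two). Thus the $W^{s,\infty}$ norms of the coefficients are at most $C_s(1+\|\mathsf a\|_{\mathcal X^{s+4}})$, and tame estimates pass from (2.3)–(2.4) to (2.2).

We extend the coefficients to all $t\in\mathbb R$ by composing them with a smooth map $\mathbb R\to[-t_0,t_0]$ that is the identity for $|t|\le t_0/2$.

### 2.3. The Lopatinskiĭ determinant

After a reflection we may assume $v^+>v^-$. Let $\tau$ and $i\eta$ be the symbols of $\partial_t$ and $\partial_x$, with $\operatorname{Re}\tau\ge0$, and put $\lambda=i\tau/\eta$. On each side set
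$$
\sigma=\tau+iv\eta,\qquad \omega=(\sigma^2/c^2+b^2\eta^2)^{1/2}=-ib\eta R(\mathsf m).
$$
Then $\operatorname{Re}\omega\ge\operatorname{Re}\tau/c$. For $\mathsf m\notin[-1,1]$, the derivative $\partial_\tau\omega=\mathsf m/(cR(\mathsf m))$ has positive real part.

Moreover, $\sigma+\theta\omega\ne0$ for $(\tau,\eta)\ne0$. Indeed, when $\operatorname{Re}\tau=0$, either $\omega$ is real, or $\omega$ and $\sigma$ are imaginary with the same sign. The relevant determinant is
$$
\theta_+\omega_+\sigma_-^2+\theta_-\omega_-\sigma_+^2=ib^3\theta_+\theta_-\eta^3\,\mathfrak D(\lambda). \tag{2.5}
$$
Parts (b) and (c) of the next lemma are essentially known [4, 15, 17].

**Lemma 2.1.**

(a) *If $\mathsf V>c_++c_-$, then $\mathfrak D$ has exactly three zeros off $I_+\cup I_-$, counted with multiplicity. Its boundary values on $I_\pm$ do not vanish, and $\mathfrak D/\lambda^3$ has a nonzero limit at infinity.*

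(b) *For a polytropic gas with $\mathsf V>\mathsf V_M$, the zeros are $\lambda_0$ and two smooth functions $\lambda_1<\lambda_2$ of the state. All three lie in $J$. With $d_i=\lambda_i-\lambda_0$, the product $d_1d_2$ is a smooth nonvanishing multiple of $G$.*

(c) *For a polytropic gas with $0<\mathsf V<\mathsf V_M$, $\mathfrak D$ has a pair of nonreal conjugate zeros.*

*Proof.* (a) The limit at infinity is clear. On either side of $I_+$, the first term of (1.5) is nonnegative, the second is imaginary, and they never vanish together. Hence $\mathfrak D$ has winding number zero along a contour that closely surrounds $I_+$. The same holds for $I_-$, where the real part is nonpositive. The argument principle gives three zeros.

(b) Write $R_\pm=R(\mathsf m_\pm)$. Then
$$\mathfrak D=k(R_++R_-)(1+R_+R_-).$$
The first factor vanishes at $\lambda_0$. On $J$, the second vanishes exactly when $H:=\mathsf m_+^{-2}+\mathsf m_-^{-2}=1$. On $(v^-,v^+)$ we have $H''>0$ and $\min H=(\mathsf V_M/\mathsf V)^2$. So there are two simple roots, both in $J$, and $H-1$ is a smooth positive multiple of $(\lambda-\lambda_1)(\lambda-\lambda_2)$. Finally, $H(\lambda_0)=2(c_++c_-)^2/\mathsf V^2$.

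(c) The equation $H=1$ is a quartic. It now has only two real roots, both simple and outside $[v^-,v^+]$. At its root in the upper half-plane, $R_+R_-=\pm1$. Both factors have positive imaginary part, so the sign is negative. ∎

The factorization in (b) does not require $[P]=0$. This is why we use the logarithm of the pressure: the three roots stay real at states that only approximately solve (1.2).

## 3. Well-posedness of the Effective Linear Problem

**Theorem 3.1.** *Let $\mathsf a\in\mathcal X^\infty$ satisfy $\|\mathsf a\|_{\mathcal X^8}\le K$, and let (1.3) hold at $t=0$. There are $t_*>0$ and $\ell\in\mathbb N$ depending only on $K,c_0$, and $r\in\mathbb N$ depending only on $\ell$, with the following property. Put $K_s=1+\|\mathsf a\|_{\mathcal X^{s+r}}$. If $0<T\le t_*$ and $(f,g)\in H^\infty$ vanish for $t<0$, then (2.2) has a unique $H^\infty$ solution on $t<T$. For all integers $s\ge\ell+4$,*
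$$
\|(W,\psi)\|_{\mathcal X_T^{s-\ell}}\le C_s\big(\|(f,g)\|_{H^s(t<T)}+K_s\|(f,g)\|_{H^{\ell+4}(t<T)}\big), \tag{3.1}
$$
*where $C_s$ depends only on $s$, $K$, $c_0$ and a bound for $K_{\ell+4}$.*

*One can take $\ell=1$ if $|G|\ge c_0$. The same holds under the hypotheses of Theorem 1.3, with $c_0$ a lower bound for the mutual distances of the three zeros and the intervals $I_\pm$.*

We refer to the last two situations as the *simple case*. We reduce $t_0$ so that the hypotheses hold, with $c_0/2$, for $|t|\le t_0$. The constructions in §§3.1–3.5 work for any $\ell$, whose value is fixed in §3.6. The integer $r$ is enlarged finitely many times, independently of $s$.

### 3.1. Weighted norms and symbolic calculus

Let $\gamma=\operatorname{Re}\tau\ge1$ and $\Lambda=(|\tau|^2+\eta^2)^{1/2}$. We use the norms
$$
|u|_s=\|\Lambda^s\widehat{e^{-\gamma t}u}\|_{L^2},\qquad \|W\|_{0,s}^2=\int_0^\infty|W|_s^2\,dy,\qquad \|W\|_s^2=\sum_{j\le s}\|\partial_y^jW\|_{0,s-j}^2 .
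$$
The restriction norm on $t<T$ is $|u|_{s,T}$, and $\mathcal F_T^s$ is the corresponding space of functions that vanish for $t<0$. Constants are independent of $\gamma$, which is taken large depending on $s$.

A *symbol* is a finite sum of terms that are homogeneous in $(\tau,\eta)$ and smooth on $\Sigma=\{\operatorname{Re}\tau\ge0\}\setminus\{0\}$. It depends smoothly on $t$, $y$ and finitely many derivatives of the coefficients. Let $T_a$ be the tangential paradifferential operator, conjugated so that $T_\tau=\partial_t$. We use the following facts from [3, 14]. The parameter $\gamma$ acts as an additional frequency variable; cf. [5, Appendix B].

* **(P1)** A symbol of order $m$ gives an operator of order $m$, and $T_a^*-T_{a^*}$ has order $m-1$. If $a'$ has order $m'$ and the usual composition $a\#a'$ is expanded to $n$ terms, then $T_aT_{a'}-T_{a\#a'}$ has order $m+m'-n$.
* **(P2)** If $a$ has order $m$ and $\operatorname{Re}a\ge0$, then $\operatorname{Re}\langle T_au,u\rangle\ge-C|u|^2_{(m-1)/2}$. In particular, if $a$ is homogeneous of order zero, the norm of $T_a$ is at most $\sup|a|+o(1)$ as $\gamma\to\infty$.
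* **(P3)** For a function $a$ and $s,n\ge0$, one has $|(a-T_a)u|_s\le C\|a\|_{W^{s+n+1,\infty}}|u|_{-n}$.

The number of derivatives of the symbols needed in (P1) and (P2) does not depend on the Sobolev index.

A term linear in $z$ is *negligible* if its norm $|\cdot|_s$ is at most $C_s(|z|_{s-\ell}+K_s|z|_0)$ for all $s\ge0$. Equality up to negligible terms is written $\equiv$.

Let $E$ be a continuous function of the coefficients and of $(\tau,\eta)\in\Sigma$, homogeneous of degree zero. We say that an operator $\mathcal E$ has *approximate symbol* $E$ if the following holds. For every $s\geq1$, every $\epsilon>0$ and every smooth $E'$ of the same kind with $|E'-E|\le\epsilon$,
$$
|(\mathcal E-T_{E'})z|_s\le C_s\epsilon|z|_s+C_{s,E'}K_s|z|_0\qquad\text{for }\gamma\text{ large}. \tag{3.2}
$$
By (P1) and (P2), this notion is compatible with sums and products.

An operator is *causal* if it preserves vanishing on every half-line $t<T$. A homogeneous multiplier that is smooth on $\Sigma$ and holomorphic in $\tau$ is causal and independent of $\gamma$. Let $\mathfrak C$ be the algebra generated by these multipliers and by multiplication by smooth functions of the coefficients and their derivatives. By (P3), its elements are paradifferential up to negligible terms.

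Our basic multiplier is
$$
\kappa(\tau,\eta)=\exp\big(-\sqrt{1+\tau/|\eta|}\,\big).
$$
It is nonzero for $\eta\ne0$ and vanishes to infinite order at $\eta=0$. Hence $\mathbf 1_{\pm\eta>0}\,\kappa\,\tau^i\eta^j\in\mathfrak C$ for all $i\ge0$ and $j\in\mathbb Z$.

The symbol $\Lambda_c=\tau+|\eta|\kappa$ does not vanish on $\Sigma$. Indeed, a zero would satisfy $|\tau|\le|\eta|/e$, and there $\operatorname{Re}\kappa>0$. So $\Lambda_c^{\pm1}\in\mathfrak C$.

**Lemma 3.2.** *If $E$ is as above and holomorphic in $\tau$, it is a uniform limit of symbols of operators in $\mathfrak C$ of order zero.*

*Proof.* The coefficients range over a compact set. By a partition of unity on that set, we may assume that $E$ does not depend on them. On $\eta=0$ it equals a constant $E_\infty$. The multipliers $E_\infty+\kappa^\epsilon\,(E(\tau+\epsilon|\eta|,\eta)-E_\infty)$ belong to $\mathfrak C$ and converge uniformly to $E$ as $\epsilon\to0$. ∎

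### 3.2. A dissipative problem on each side

**Lemma 3.3.** *The problem $\mathcal LW=f$ in $y>0$, $q+w_2=h$ on $y=0$, has a unique solution in the weighted spaces. The solution operator is causal and has finite speed of propagation. For integers $s\ge0$,*
$$
\gamma^{1/2}\|W\|_s+|(q,w_2)|_{y=0}|_s\le C\big(|h|_s+\gamma^{-1/2}\|f\|_s+K_s(|h|_0+\|f\|_0)\big). \tag{3.3}
$$
*The same estimate holds with $\|\cdot\|_{0,s}$ in place of $\|\cdot\|_s$ on both sides.*

*Proof.* Multiply (2.3) by $n_2^{-1}\operatorname{diag}(k^{-1},\theta^{-1},\theta^{-1},1)$. The system becomes symmetric, with a constant boundary matrix. The boundary condition is maximally dissipative, since
$$-4\operatorname{Re}(q\bar w_2)=|q-w_2|^2-|h|^2 .$$
Existence, smoothness for smooth data and finite speed are classical [20, 22].

Apply the energy identity to tangential derivatives. By interpolation the commutators are bounded by $C(\|W\|_{0,s}+K_s\|W\|_0)$. This proves the tangential estimate.

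For normal derivatives we follow [6, 18]. The equations express $\partial_y(q,w_2)$ through tangential derivatives. Both $w_3$ and the vorticity $b\partial_xw_2-\partial_nw_1$ satisfy transport equations along $D$. Their sources are of order zero and one in $(W,f)$, respectively. Therefore
$$
\|\partial_yW\|_{s-1}\le C\|\partial_{t,x}W\|_{s-1}+C\gamma^{-1}\big(\|W\|_s+\|f\|_s+K_s\|f\|_0\big)+CK_s\|W\|_0 .
$$
Since $\|\partial_{t,x}W\|_{s-1}\le\epsilon\|W\|_s+C_\epsilon\|W\|_{0,s}$, estimate (3.3) follows. ∎

Given $\boldsymbol z=(h^+,h^-,\Lambda_c\psi)$, solve these two problems with $f=0$. Let $\mathcal M\boldsymbol z$ be the resulting left side of (2.4). The operator $\mathcal M$ is causal and of order zero, and our task is to invert it.

### 3.3. The boundary operator at all frequencies

Put $j_\pm=\sigma_\pm+\theta_\pm\omega_\pm$.

**Lemma 3.4.** *The operator $\mathcal M$ has approximate symbol*
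$$
M=\begin{pmatrix}\theta_+\omega_+/j_+&0&-b\sigma_+/\Lambda_c\\ 0&\theta_-\omega_-/j_-&b\sigma_-/\Lambda_c\\ \sigma_+/j_+&-\sigma_-/j_-&0\end{pmatrix}.
$$

*Proof.* It suffices to show on one side that $h\mapsto w_2|_{y=0}$ has approximate symbol $\theta\omega/(\sigma+\theta\omega)$. As in [16], we use the wave equation for the pressure: the expression $D^2q-c^2((b\partial_x)^2+\partial_n^2)q$ is of first order in $W$. Put
$$
q'=\partial_nq/n_2,\qquad \varpi=\omega/n_2,\qquad \partial=\partial_y+T_{in_1\eta/n_2},\qquad \mathsf H=|h|_s+K_s|h|_0 .
$$
Then $\partial q=q'+F_1$ and $\partial q'=T_{\varpi^2}q+F_2$. By (3.3) and (P3),
$$
\|(q,F_1)\|_{0,s}+\|(q',F_2)\|_{0,s-1}\le C\gamma^{-1/2}\mathsf H .
$$
At $y=0$, the equation for $w_2$ and the trace inequality give
$$
|T_\sigma w_2+T_{\theta n_2}q'|_{s-1}=o(1)\mathsf H,\qquad |q|_s+|q'|_{s-1}\le C\mathsf H. \tag{3.4}
$$

Let $0\le\chi\le1$ be a cutoff equal to $1$ for $|\varpi|\le\epsilon\Lambda$ and to $0$ for $|\varpi|\ge2\epsilon\Lambda$. Below, $C$ is independent of $\epsilon$, and $o(1)\to0$ as $\gamma\to\infty$ with $\epsilon$ fixed.

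*Away from $\varpi=0$.* Choose a smooth symbol $\tilde\varpi$ with $\operatorname{Re}\tilde\varpi\ge0$ that equals $\varpi$ on the support of $1-\chi$. The function $z=T_{1-\chi}q'+T_{(1-\chi)\varpi}q$ satisfies
$$\|\partial z-T_{\tilde\varpi}z\|_{0,s-1}+\|z\|_{0,s-1}=o(1)\mathsf H .$$
Integrating $\frac d{dy}|z|^2_{s-1}$ and using (P2), we get $|z(0)|_{s-1}=o(1)\mathsf H$.

*Near $\varpi=0$.* Put $\tilde q=T_\chi q$ and $\tilde q'=T_\chi q'$. These functions satisfy the same system, with errors of size $C_\epsilon\gamma^{-1/2}\mathsf H$. We take scalar products for the norm $|\cdot|_{s-1}$. On the support of $\chi$ we have $\gamma+|\varpi|\le C\epsilon\Lambda$. Integrating $\frac d{dy}\operatorname{Re}\langle\tilde q',\tilde q\rangle$ therefore gives
$$
\gamma\|\tilde q'\|_{0,s-1}^2\le\gamma|\langle\tilde q',\tilde q\rangle(0)|+\gamma\int_0^\infty|\langle T_{\varpi^2}\tilde q,\tilde q\rangle|\,dy+o(1)\mathsf H^2\le(C\epsilon+o(1))\mathsf H^2 .
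$$
Next integrate $\frac d{dy}\big(|\tilde q'|_{s-1}^2-\operatorname{Re}\langle T_{\varpi^2}\tilde q,\tilde q\rangle\big)$. The contribution of $\operatorname{Re}\varpi^2$ cancels, and $\operatorname{Im}\varpi^2$ is $\gamma$ times a symbol of order one. Hence
$$
|\tilde q'(0)|^2_{s-1}\le(C\epsilon^2+o(1))\mathsf H^2+C\gamma\|\tilde q\|_{0,s}\|\tilde q'\|_{0,s-1}\le(C\epsilon^{1/2}+o(1))\mathsf H^2 .
$$

Together the two bounds give $|q'+T_{(1-\chi)\varpi}q|_{s-1}\le(C\epsilon^{1/4}+o(1))\mathsf H$ at $y=0$. Insert this and $q=h-w_2$ into (3.4). For small $\epsilon$, the symbol $\sigma+\theta(1-\chi)\omega$ is elliptic with a lower bound independent of $\epsilon$. Inverting it proves the claim, since $\epsilon$ is arbitrary. ∎

Let $\lambda_0,\lambda_1,\lambda_2$ denote the three zeros of $\mathfrak D$, also in the setting of Theorem 1.3. Put
$$
X_i=\partial_t+\lambda_i\partial_x,\qquad \pi_3=\Lambda_c^{-3}\prod_{l=0}^2(\tau+i\lambda_l\eta).
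$$
The determinant of $M$ is $b/(j_+j_-\Lambda_c)$ times (2.5). By Lemma 2.1,
$$
\det M/\pi_3\ \text{ is continuous and nowhere zero on }\Sigma. \tag{3.5}
$$

### 3.4. The boundary operator near the roots

Consider the complex disc with diameter $J$. Let $\phi_0(t,x,\tau,\eta)$ be the squared distance from $\lambda$ to its center, divided by its squared radius. We truncate $\phi_0$ smoothly where it exceeds $1$.

Choose $\epsilon_0>0$ so that $\phi_0\le1-6\epsilon_0$ at the three roots, and put
$$\mathcal H_i=\{\phi_0<1-(5-i)\epsilon_0\}\subset\{\operatorname{Re}\tau\geq0\},\qquad 0\le i\le4 .$$
For $0\le y\le y_0$, with $y_0$ small, the symbols $\sigma_\pm$ and $\omega_\pm$ are smooth and nonzero on $\overline{\mathcal H_4}$. Fix a cutoff $\chi$ that equals $1$ on $\mathcal H_0$ and is supported in $\mathcal H_1$.

**Lemma 3.5.** *There is a symbol $\mathbf M$ on $\mathcal H_4$, holomorphic in $\tau$ and with principal part $M$, such that*
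$$\mathcal MT_\chi\boldsymbol z\equiv T_{\mathbf M\#\chi}\boldsymbol z\qquad\text{on }t<t_*$$
*whenever $\boldsymbol z$ vanishes for $t<0$. The time $t_*$ depends only on $K$ and $c_0$.*

*Proof.* We construct the outgoing wave on one side.

*The symbols.* Write $\mathcal L=\mathsf A\partial_y+\mathsf L(\partial_t,\partial_x)$. We seek a vector symbol $\mathbf r=r_0+r_{-1}+\cdots$ and a scalar symbol $\boldsymbol\zeta=\zeta_1+\zeta_0+\cdots$ such that
$$
\mathsf A(\partial_y\mathbf r-\mathbf r\#\boldsymbol\zeta)+\mathsf L\#\mathbf r=0\quad\text{modulo order }-\ell. \tag{3.6}
$$
If $\mathsf L_1$ is the principal symbol of $\mathsf L$, then
$$\det(\mathsf L_1-\zeta\mathsf A)=c^2\sigma^2\big(\omega^2-(in_1\eta-n_2\zeta)^2\big).$$
Take the simple root $\zeta_1=(\omega+in_1\eta)/n_2$. Let $r_0$ be its null vector, normalized by $q+w_2=1$. Its $w_2$ component is $\theta\omega/(\sigma+\theta\omega)$.

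The subsequent equations prescribe $(\mathsf L_1-\zeta_1\mathsf A)r_{-j}-\zeta_{1-j}\mathsf Ar_0$. Because the root is simple, $\mathsf Ar_0$ lies outside the range of $\mathsf L_1-\zeta_1\mathsf A$. Each equation therefore has a unique solution for which $r_{-j}$ satisfies $q+w_2=0$. All the resulting symbols are holomorphic in $\tau$.

*Propagation.* Let $\tilde\chi\ge0$ equal $1$ on $\mathcal H_3$ and be supported in $\mathcal H_4$. For $h$ vanishing in the past, solve
$$\partial_yz+T_{\tilde\chi\boldsymbol\zeta}z=0\quad\text{on }[0,y_0],\qquad z(0)=T_\chi h .$$
By (P2), this problem is well posed at every Sobolev index.

Let $\phi$ be first $1-4\epsilon_0+C_1y-\phi_0$, and then $t$. We claim that
$$
\sup_y|T_\beta z|_{s+1}\le C|h|_{s-\ell} \tag{3.7}
$$
for every symbol $\beta$ of order zero supported in a set $\{\phi\le-\epsilon\}$, $\epsilon>0$. At $y=0$ this follows from (P1).

Put $H=\partial_y+\{\operatorname{Im}(\tilde\chi\zeta_1),\cdot\}$. For the first choice of $\phi$, we have $H\phi\ge0$ if $C_1$ is large. We then reduce $y_0$ so that $C_1y_0\le\epsilon_0$. For the second choice, $H\phi=\operatorname{Re}\partial_\tau\omega/n_2>0$ on $\mathcal H_3$, while $z$ is already controlled outside $\overline{\mathcal H_2}$ by the first case.

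Take nonnegative nonincreasing functions $\beta_j$ of $\phi$, supported in $\phi<0$, each equal to $1$ near the support of the next. Since $\beta_jH\beta_j\le0$ where $H\phi\geq0$, (P1) and (P2) give, for $s'\le s+1$,
$$
\frac d{dy}|T_{\beta_j}z|_{s'}^2\le C\big(|T_{\beta_j}z|^2_{s'}+|T_{\beta_{j-1}}z|^2_{s'-1/2}+|h|^2_{s-\ell}\big).
$$
Starting from $\sup_y|z|_{s-\ell}\le C|h|_{s-\ell}$, we reach (3.7) in $2\ell+2$ steps.

*Comparison with the exact solution.* Set $W_1=\chi_0(y)T_{\tilde\chi\mathbf r}z$, where $\chi_0=1$ on $[0,y_0/2]$ and $\chi_0=0$ near $y_0$. Its boundary datum satisfies $q+w_2\equiv T_\chi h$. By (3.6), (3.7) and (P3), $\mathcal LW_1$ is the sum of a term negligible in $\|\cdot\|_{0,s}$ and a term supported in $\{y\ge y_0/2,\ t\ge-2t_*\}$.

If $t_*/y_0$ is small, the second term does not influence the boundary before time $t_*$. By Lemma 3.3, the traces $(q,w_2)$ of $W_1$ and of the exact solution then agree on $t<t_*$, up to negligible terms. This defines $\mathbf M$. The choices of $C_1$, $y_0$ and $t_*$ involved only principal symbols. ∎

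### 3.5. Division by a hyperbolic operator

We call an operator *elementary* if it is a finite sum of terms $a(t,x)\,m(\partial_t,-i\partial_x)$ in $\mathfrak C$ with $m=\mathbf 1_{\pm\eta>0}\,\kappa\,\eta^j$. We look for a matrix
$$
\mathcal Q=\begin{pmatrix}1&0&\mathcal Q_1\\0&1&\mathcal Q_2\\0&0&\Lambda_c^{-2}\mathcal Q_3\Lambda_c^{-1}\end{pmatrix},\qquad
\begin{aligned}\mathcal Q_3&=Y_1Y_0Y_2+B_1Y_2+Y_1B_2,\\ Y_i&=X_i+A_i .\end{aligned} \tag{3.8}
$$
Here $\mathcal Q_1,\mathcal Q_2\in\mathfrak C$ have order zero. The operators $A_i$ and $B_i$ are elementary, of orders zero and one respectively.

In the simple case we take $\ell=1$ and $A_i=B_i=0$. Otherwise fix $\epsilon_1>0$ with $\lambda_2-\lambda_1\ge5\epsilon_1$, and require the coefficients of $B_i$ to be supported in $\{|d_i|\le\epsilon_1\}$. Let $\mathbf Q$ be the full symbol of $\mathcal Q$, and $Q$ its principal part.

**Lemma 3.6.** *One can choose $\mathcal Q$ and a symbol $\mathbf E$ on $\mathcal H_4$ so that $\mathbf M=\mathbf E\#\mathbf Q$ modulo order $-\ell$. The matrix $E=MQ^{-1}$ is continuous and invertible on all of $\Sigma$, and holomorphic in $\tau$. The top-order coefficients of $A_i$ and $B_i$ do not depend on $\ell$ and are bounded in terms of $K$ and $c_0$.*

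*Proof.* Let $a$ be a symbol on $\mathcal H_4$, homogeneous of degree $n$ and holomorphic in $\tau$. Interpolate $a/\kappa$ at the three roots by divided differences. The domain is convex in $\tau$, so these are integrals of derivatives and stay smooth when roots meet. We obtain
$$
a=a'\pi_3+\kappa\,\eta^{n-2}\,\mathfrak q(\tau,\eta). \tag{3.9}
$$
Here $a'$ is smooth and holomorphic in $\tau$, and $\mathfrak q$ is a quadratic form whose coefficients depend on $(t,x)$ and on the sign of $\eta$. The remainder in (3.9) is the symbol of an operator in $\mathfrak C$.

*Principal part.* Let $M'$ be the upper left $2\times2$ block of $M$, which is invertible on $\mathcal H_4$. Let $M''$ be the upper right block. Choose the principal symbols $(\pi_1,\pi_2)$ of $(\mathcal Q_1,\mathcal Q_2)$ to be the remainder of $M'^{-1}M''$ in (3.9).

Denote the columns of $M$ by $M_1,M_2,M_3$. The first two entries of $M_3-\pi_1M_1-\pi_2M_2$ are divisible by $\pi_3$. The third is congruent to $\det M/\det M'$, so it is divisible too. Thus $E=MQ^{-1}$ is regular at the roots, and (3.5) shows that it is invertible.

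*Lower-order terms.* Suppose that $\mathbf M-\mathbf E\#\mathbf Q$ has order $-j$, with $1\le j<\ell$, and write its principal part as $EF$. Dividing the column $F_3-\pi_1F_1-\pi_2F_2$ by $\pi_3$ gives $F=F'Q+Q'$, where only the last column of $Q'$ is nonzero. For the third entry we apply (3.9) after multiplying by $\Lambda_c^3$. Adding $EF'$ to $\mathbf E$ and $Q'$ to $\mathbf Q$ lowers the order of the error.

It remains to realize the correction $\kappa\eta^{1-j}\mathfrak q$ of $\mathcal Q_3$ within the form (3.8). Let $\chi_i$ be a cutoff in $d_i$, equal to $1$ near $0$ and supported in $|d_i|\le\epsilon_1$. Identifying $X_i$ with its symbol, we need to write $\mathfrak q$ as a smooth combination of
$$
X_0X_1,\quad X_0X_2,\quad X_1X_2,\quad \chi_1\eta X_2,\quad \chi_2\eta X_1 .
$$
The first two span the multiples of $X_0$, since $\lambda_1\ne\lambda_2$. At $X_0=0$ and $\eta=1$, the others equal $-d_1d_2$, $i\chi_1d_2$ and $i\chi_2d_1$. These never vanish together, so the combination exists.

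The top-order coefficients are fixed at the step $j=1$. That step involves at most one derivative of the coefficients of (2.3)–(2.4). ∎

### 3.6. Estimate across a double characteristic

In the next lemma it is essential that the loss depends neither on $s$ nor on the lower-order terms.

**Lemma 3.7.** *Let $X=\partial_t+\lambda\partial_x$ and $X'=X+d\,\partial_x$ have real coefficients, with $|d|+|Xd|\ge c_1>0$ for $0\le t\le T\le1$. Let $A,A'$ be elementary of order zero and $B$ elementary of order one. Then $L=(X'+A')(X+A)+B$ is bijective on $\mathcal F_T^\infty$, and*
$$
|u|_{s-n,T}\le C\big(|Lu|_{s,T}+K_s|Lu|_{n+2,T}\big),\qquad s\ge n+2. \tag{3.10}
$$
*The integer $n$ depends only on $c_1$, the $W^{2,\infty}$ norms of $\lambda$ and $d$, and the suprema of the top-order coefficients of $A$ and $B$.*

*Proof.* Constants $C_0,C_1,c_2$ depend only on the quantities just listed. Put $f=Lu$, $u_1=(X+A)u$ and $u_2=u_1+d\,\partial_xu$. Then
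$$
Xu=u_1-Au,\qquad X'u_1=f-A'u_1-Bu,\qquad Xu_2=f-A'u_1-B'u, \tag{3.11}
$$
where $B'=B+d\,\partial_xA-[X,d\,\partial_x]$.

*The weights.* Let $\Delta_j$ be the dyadic blocks in $x$. Set
$$
\varrho_j=(d^2+2^{-j})^{1/2},\qquad \phi_j=(Xd)\operatorname{arsinh}(2^{j/2}d)+C_1(j+1)(t+1).
$$
For $C_1$ large we have $0\le\phi_j\le C_0(j+1)$ and
$$
X\phi_j,\ X'\phi_j\ \ge\ \frac{(Xd)^2}{\varrho_j}+1\ \ge\ \frac{c_2}{\varrho_j},\qquad |\nabla\phi_j|+|\nabla\log\varrho_j|\le C_02^{j/2}. \tag{3.12}
$$
Let $\|\cdot\|_{(j)}$ be the $L^2$ norm on $0<t<T$ with weight $e^{-\gamma t-\nu\phi_j}$, where $\nu\ge1$ will be chosen below. Norms with neighboring indices are uniformly equivalent.

Consider an operator whose kernel, after conjugation by $e^{\gamma t}$, is bounded by $C_m2^{2j}(1+2^j|z-z'|)^{-m}$ for all $m$, where $z=(t,x)$. It is bounded for the norms $\|\varrho_j^a\,\cdot\|_{(j)}$, $|a|\le2$, and for $j\ge j_0(\nu)$ the bound is independent of $\nu$. Indeed, for $|z-z'|\le2^{-3j/4}$ the ratio of the weights tends to $1$ by (3.12). Elsewhere that ratio is at most a power of $2^j$, which the decay of the kernel absorbs.

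This applies to the localized elementary multipliers, normalized to order zero. Because of the factor $\kappa$, they are Schwartz symbols at scale $2^j$, uniformly in $\gamma$, and they are causal. It also applies to $(2^{-j}\partial_x)^{\pm1}$ on the $j$th block, and to the localized commutators $[\Delta_j,a]\partial_x$, whose kernels act in $x$ alone.

*The energy estimate.* Put
$$\boldsymbol v_j=(\varrho_j^{-1}\Delta_ju,\ \Delta_ju_1,\ \Delta_ju_2),\qquad
\mathsf r_j=\sum_{|i-j|\le3}\|\boldsymbol v_i\|_{(i)}+|\Delta_jf|_{0,T}+2^{-j(s+1)}K_s|u|_{1,T}.$$
The last term bounds the interactions between blocks with $|i-j|>3$. These involve only frequencies of the coefficients of size $2^{\max(i,j)}$.

Apply $\Delta_j$ to (3.11). All commutators and all terms of order at most zero are bounded by $C\mathsf r_j$. Since $|X\varrho_j|\le C_0$, the transport estimates and (3.12) give, for $j\ge j_0$,
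$$
\gamma\|\boldsymbol v_j\|_{(j)}^2+c_2\nu\|\varrho_j^{-1/2}\boldsymbol v_j\|_{(j)}^2\le C_0\|\varrho_j^{-1/2}\boldsymbol v_j\|^2_{(j)}+C_04^j\|\varrho_j^{1/2}\Delta_ju\|^2_{(j)}+C\mathsf r_j^2 .
$$
Now $\varrho_j^{1/2}\le\varrho_j^{-1/2}|d|+2^{-j}\varrho_j^{-3/2}$ and $d\,\partial_xu=u_2-u_1$. Therefore
$$
2^j\|\varrho_j^{1/2}\Delta_ju\|_{(j)}\le C_0\|\varrho_j^{1/2}\partial_x\Delta_ju\|_{(j)}\le C_0\|\varrho_j^{-1/2}\boldsymbol v_j\|_{(j)}+C\mathsf r_j .
$$
We fix $\nu$ large in terms of $C_0/c_2$ and obtain $\gamma\|\boldsymbol v_j\|^2_{(j)}\le C\mathsf r_j^2$. For $j<j_0$ this inequality is immediate.

Multiply by $4^{js}$, sum over $j$, and take $\gamma$ large. Choose an integer $n$ with $e^{\nu\phi_j}\le C2^{nj}$. Then
$$
|\langle\partial_x\rangle^{s-n}u|_{0,T}\le C\big(|f|_{s,T}+K_s|u|_{1,T}\big).
$$

*Time derivatives and existence.* Solving the equation for $\partial_t^2u$ gives, for $s'\ge2$,
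$$|u|_{s',T}\le C\big(|f|_{s'-2,T}+|\partial_xu|_{s'-1,T}+|u|_{s'-1,T}+K_{s'}|u|_{1,T}\big).$$
Interpolation on the middle terms yields $|u|_{s-n,T}\le C(|f|_{s,T}+K_s|u|_{1,T})$. For $s=n+2$ the last term is absorbed, because $\gamma|u|_{1,T}\le|u|_{2,T}$. This proves (3.10).

For existence, compose $A,A',B$ with a smooth frequency cutoff in $x$. They become bounded, so the first two equations of (3.11) can be solved by iteration. Estimate (3.10) is uniform in the cutoff, and we pass to the limit. ∎

**Proposition 3.8.** *For suitable $\ell$ and $t_*$, depending only on $K$ and $c_0$, there is a causal operator $\tilde{\mathcal Q}\equiv\mathcal Q$ on $\mathcal F^\infty_{4t_*}$ that is bijective on $\mathcal F_T^\infty$ for every $T\le4t_*$. It satisfies*
$$
|\tilde{\mathcal Q}^{-1}\boldsymbol y|_{s-\ell,T}\le C\big(\gamma^{-1}|\boldsymbol y|_{s,T}+K_s|\boldsymbol y|_{\ell+3,T}\big),\qquad s\ge\ell+3. \tag{3.13}
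$$

*Proof.* In the simple case, take $\tilde{\mathcal Q}=\mathcal Q$. The operator $\mathcal Q_3=X_1X_0X_2$ is strictly hyperbolic. Its standard energy estimate controls $\gamma|\psi|_{s,T}$ by $|\mathcal Q_3\psi|_{s-2,T}$ and a tame term. This gives (3.13) with $\ell=1$.

Otherwise, (1.3) and Lemma 2.1(b) bound $|d_i|+|X_0d_i|$ from below. The same holds for $|d_i|+|X_id_i|$, because $X_i-X_0=d_i\partial_x$. So Lemma 3.7 applies to
$$L_1=Y_1Y_0+B_1,\qquad L_2=Y_0Y_2+B_2 .$$
By Lemma 3.6, the loss $n$ is independent of $\ell$. We now fix $\ell=2n+5$. Define $\tilde{\mathcal Q}$ by replacing $\mathcal Q_3$ with
$$
L_1Y_0^{-1}L_2=\mathcal Q_3+B_1Y_0^{-1}B_2 .
$$
The inverse of this operator is $L_2^{-1}Y_0L_1^{-1}$. Hence $\tilde{\mathcal Q}^{-1}$ loses at most $2n+4$ derivatives, which proves (3.13).

It remains to show that $B_1Y_0^{-1}B_2$ is negligible. For $t_*$ small, $d_1$ varies by less than $\epsilon_1$ along each integral curve of $X_0$ in $|t|\le5t_*$. Hence there are nested cutoffs $\beta_j$, constant along $X_0$, that equal $1$ on the support of the coefficients of $B_1$ and vanish on that of $B_2$. For $u=Y_0^{-1}B_2\psi$ we have
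$$Y_0(\beta_{j+1}u)=[A_0,\beta_{j+1}]u\equiv[A_0,\beta_{j+1}]\beta_ju .$$
The commutator has order $-1$, so each step gains one derivative. Since $B_1u\equiv B_1\beta_\ell u$, the claim follows after $\ell$ steps. ∎

### 3.7. Proof of Theorem 3.1

The symbol $Q$ is invertible on the support of $1-\chi$. So there is a paradifferential operator $\mathcal G_1$, with principal symbol $(1-\chi)Q^{-1}$, such that $\mathcal G_1\mathcal Q\equiv I-T_\chi$. Then
$$\mathcal QT_\chi\equiv(I-\mathcal Q\mathcal G_1)\mathcal Q .$$
The symbol of $I-\mathcal Q\mathcal G_1$ is supported in $\mathcal H_1$ and has principal part $\chi$. Compose it on the left with $\mathbf E$ to define an operator $\mathcal G_2$. For $\boldsymbol z$ vanishing in the past, Lemmas 3.5 and 3.6 give
$$
\mathcal M\boldsymbol z\equiv\mathcal E\mathcal Q\boldsymbol z\quad\text{on }t<t_*,\qquad \mathcal E:=\mathcal M\mathcal G_1+\mathcal G_2. \tag{3.14}
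$$
By Lemma 3.4, $\mathcal E$ has approximate symbol $(1-\chi)E+\chi E=E$.

*Localization in time.* Let $\boldsymbol y\in\mathcal F_T^\infty$, with $T\le t_*$. Extend it beyond $T$ by applying a fixed extension operator to $e^{-\gamma t}\boldsymbol y$. Put $\boldsymbol z=\vartheta(t)\tilde{\mathcal Q}^{-1}\boldsymbol y$, where $\vartheta=1$ for $t\le3t_*$ and $\vartheta=0$ near $t\ge4t_*$. By (3.13), every term negligible with respect to $\boldsymbol z$ is bounded by
$$
C\big(\gamma^{-1}|\boldsymbol y|_{s,T}+K_s|\boldsymbol y|_{\ell+3,T}\big). \tag{3.15}
$$

Up to such a term, $\mathcal Q\boldsymbol z=\boldsymbol y+\boldsymbol y'$. Here $\boldsymbol y'$ is supported in $t\ge3t_*$, and $|\boldsymbol y'|_{s-\ell}+K_s|\boldsymbol y'|_0$ is bounded by (3.15). By (P1), the functions $\mathcal G_i\boldsymbol y'$ are negligible on $t<2t_*$. Since $\mathcal M$ is causal, so is $\mathcal E\boldsymbol y'$. Thus the causal operator $\mathcal A=\mathcal M\tilde{\mathcal Q}^{-1}$ satisfies $\mathcal A\boldsymbol y=\mathcal E\boldsymbol y$ on $t<T$, up to an error bounded by (3.15).

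*Inversion.* By Lemma 3.2, choose $\mathcal C_1,\mathcal C_2\in\mathfrak C$ with symbols close to $E$ and $E^{-1}$. Then $\mathcal A-\mathcal C_1$, $\mathcal C_1\mathcal C_2-I$ and $\mathcal C_2\mathcal C_1-I$ are small up to tame terms. For close enough approximations and large $\gamma$, both $\mathcal R=\mathcal A\mathcal C_2-I$ and $\mathcal R=\mathcal C_2\mathcal A-I$ satisfy
$$
|\mathcal R\boldsymbol y|_{s,T}\le\tfrac14|\boldsymbol y|_{s,T}+CK_s|\boldsymbol y|_{\ell+3,T},\qquad s\ge\ell+4. \tag{3.16}
$$
If $\gamma$ is large in terms of $K_s$ as well, both are contractions. The space $\mathcal F^s_T$ does not depend on $\gamma$, so $\mathcal A$ is bijective on it for every $s\geq\ell+4$. Hence $\mathcal M=\mathcal A\tilde{\mathcal Q}$ is bijective on $\mathcal F_T^\infty$.

For the tame estimate, first use (3.16) with $s=\ell+4$ and absorb the last term. Then use it for general $s$, with $\gamma$ independent of $K_s$. This gives
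$$|\boldsymbol y|_{s,T}\le C\big(|\mathcal A\boldsymbol y|_{s,T}+K_s|\mathcal A\boldsymbol y|_{\ell+4,T}\big).$$

Finally, given $(f,g)$, solve the problems of Lemma 3.3 with source $f$ and $h=0$. Subtract their contribution to (2.4) from $g$ and apply $\mathcal M^{-1}$. Estimates (3.3) and (3.13) yield (3.1). ∎

## 4. Approximate Solutions and Compatible Data

Let $\mathcal Y^\mu=H^{\mu+1}\times H^{\mu+1}\subset\mathcal X^\mu$. An *approximate solution of order $\mu$* for $\mathsf a_0\in\mathcal D^\mu$ is a pair $\mathsf a\in\mathcal Y^\mu$ whose time derivatives of order at most $\mu$ at $t=0$ are the formal ones. Then $\mathbb L(\mathsf a)$ and $\mathbb B(\mathsf a)$ lie in $H^\mu$, and their time traces of order less than $\mu$ vanish. They therefore remain in $H^\mu$ after multiplication by $\mathbf 1_{t>0}$.

**Lemma 4.1.** *Let $\mu\ge\mu_0\ge8$. Every $\mathsf a_0\in\mathcal D^{\mu_0}$ has an approximate solution $\mathsf a$ of order $\mu_0$ whose $\mathcal Y^8$ norm is bounded in terms of $[\![\mathsf a_0]\!]_8$. Data $\mathsf a_0'\in\mathcal D^\mu$ have approximate solutions of order $\mu$ that tend to $\mathsf a$ in $\mathcal Y^{\mu_0}$ as $[\![\mathsf a_0'-\mathsf a_0]\!]_{\mu_0}\to0$.*

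*Proof.* By the product and trace theorems, the $j$th formal derivative lies in $H^{\mu+1/2-j}$ and is a locally Lipschitz function of the data. These traces have a bounded linear lifting to $\mathcal Y^\mu$.

Among functions in $\mathcal Y^m$ with vanishing time traces, smooth functions supported away from $t=0$ are dense. Hence, for a datum in $\mathcal D^\mu$ and $m\le\mu$, approximate solutions of order $\mu$ are $\mathcal Y^m$-dense among those of order $m$. Use this with $m=8$ for the first statement. For the second, add to $\mathsf a$ the lifting of the difference of the traces, and use it with $m=\mu_0$. ∎

**Lemma 4.2.** *Let smooth data tend in $H^\infty$ to a datum in $\mathcal D^\infty$. Suppose that they satisfy the compatibility conditions of order less than $j$, where $j\ge1$. They can be made compatible to all orders by corrections of $(P^+,u^+)$ that are $O(y^j)$ and tend to zero in $H^\infty$.*

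*Proof.* For $i\ge1$, the condition of order $i$ reads $\partial_t^i[(P,u_N)]=0$. It involves normal derivatives of order at most $i$. It is affine in $\partial_y^i(P^+,u_N^+)|_{y=0}$, with the invertible matrix
$$(-1)^i\begin{pmatrix}0&k\\ \theta_+b^{-2}&0\end{pmatrix}^{i}.$$
So the required changes of $\partial_y^i(P^+,u^+)|_{y=0}$ are determined successively, and each tends to zero in $H^\infty$. The map from $H^\infty$ to sequences of normal traces is onto by Borel's construction. It is therefore open, which gives the corrections. ∎

For a polytropic gas with $\mathsf V>0$, we now perturb $S_0^+$ and restore compatibility by Lemma 4.2. The first-order correction changes only $\partial_yP^+$, by an amount that depends pointwise on $S_0^+$. The derivative $\partial_xS_0^+$ enters $X_0G$ only through the term
$$(\partial G/\partial S^+)\,(\lambda_0-v^+)\,\partial_xS_0^+ .$$
Here $\partial G/\partial S^+=-c_+/(\sqrt2k)\neq0$ and $\lambda_0\ne v^+$. Consequently, at each point of the front,
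$$
(S_0^+,\partial_xS_0^+)\longmapsto(G,X_0G)\quad\text{is a local diffeomorphism.} \tag{4.1}
$$

*Proof of the second statement of Theorem 1.2.* Openness is clear. For density, add $(a_1+a_2\cos x+a_3\sin x)\chi(x,y)$ to $S_0^+$. Here $\chi$ is a cutoff equal to $1$ near a compact part of the front outside which $|G|$ is bounded below.

By (4.1), the map $(x,a)\mapsto(G,X_0G)\in\mathbb R^2$ is a submersion near that compact set, for small $a$. Its zero set is a surface, and the projection of this surface to the three-dimensional $a$-space has measure zero. So almost every small $a$ gives an admissible datum. ∎

## 5. Nash–Moser Argument

### 5.1. The abstract theorem

We use Theorem 2.1 of Baldi–Haus [2], a refinement of Hörmander's scheme [9], in the following form.

**Proposition 5.1** ([2])**.** *Let $(E_a)_{a\ge0}$ and $(F_a)_{a\ge0}$ be scales of finite products of Sobolev spaces on Euclidean spaces or cylinders. Let $a_1\geq0$,*
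$$a_1+\beta/2<\alpha<a_1+\beta,\qquad 2\alpha<a_1+a_2 .$$
*Let $\Theta$ be defined near $0$ in $E_{a_1}$, with $\Theta(0)=0$. Assume that it is $C^2$ from $E_{a+a_1}$ to $F_a$ for every $a\ge0$, with*
$$
\|\Theta''(z)[v,w]\|_a\le C_a\big(\|v\|_{a+a_1}\|w\|_{a_1}+\|v\|_{a_1}\|w\|_{a+a_1}+(1+\|z\|_{a+a_1})\|v\|_{a_1}\|w\|_{a_1}\big).
$$
*Assume that for $z\in E_\infty$ with $\|z\|_{a_1}\le\delta_1$, the derivative $\Theta'(z)$ has a right inverse $\Psi(z)$ on $F_\infty$ with*
$$
\|\Psi(z)g\|_a\le C_a\big(\|g\|_{a+\beta-\alpha}+(1+\|z\|_{a+\beta})\|g\|_0\big),\qquad a\ge a_1 .
$$
*Then, if $\|g\|_\beta\le\delta_2$, the equation $\Theta(z)=g$ has a solution with $\|z\|_\alpha\le C\|g\|_\beta$. The constants $\delta_2$ and $C$ depend only on the indices, on $\delta_1$, and on $C_a$ for $a\le a_2$. If in addition $g\in F_{\beta+c}$, then $z\in E_{\alpha+c}$.*

The result also holds for retracts of such scales. If $\mathsf p_E,\mathsf p_F$ are the retractions and $\mathsf i_F$ is a right inverse of $\mathsf p_F$, apply it to
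$$(z,z')\mapsto\mathsf i_F\Theta(\mathsf p_Ez)+(I-\mathsf i_F\mathsf p_F)z'.$$
Using universal extension operators, we may therefore work with functions defined on half-spaces, or vanishing on half-spaces.

### 5.2. The nonlinear map

We first remove the term $\psi\,\partial_y\mathbb L$ from (2.1), by measuring the error in the physical variables. Let $\mathsf E$ be a universal extension operator across $y=0$. For a function $F$, write $F^\varphi(t,x,y)=F(t,x,y-\varphi(t,x))$. Introduce auxiliary unknowns $\Xi^\pm$, defined for all $y$ and vanishing for $\pm y>0$. For $\mathsf a=(U,\varphi)$, set
$$
\mathbb F(\mathsf a,\Xi)=\big((\mathsf E\,\mathbb L(\mathsf a)+\Xi)^\varphi,\ \mathbb B(\mathsf a)\big).
$$
Then $\mathbb F=0$ implies $\mathbb L=0$ and $\mathbb B=0$.

The first component of the linearized equation $\mathbb F'=(f,g)$ reads
$$
\mathsf E\,\mathbb L'+\dot\Xi-\psi\,\partial_y(\mathsf E\,\mathbb L+\Xi)=f^{-\varphi}. \tag{5.1}
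$$
By (2.1), its restriction to $\pm y>0$ is $\mathcal LW=f^{-\varphi}-g_\pm\partial_yU$. Together with $\mathbb B'=g$, this is the effective linear problem.

Once that problem is solved, we have $\mathbb L'=f^{-\varphi}+\psi\,\partial_y\mathbb L$ on $\pm y>0$. Then (5.1) defines $\dot\Xi$, with the correct support. So $\mathbb F'$ has an exact right inverse on functions vanishing in the past, and it obeys (3.1).

### 5.3. Proof of Theorems 1.1 and 1.3

Lemma 4.1 bounds the $\mathcal X^8$ norm of the approximate solution $\mathsf a$ in terms of $K$, whatever $\mu_0$ is. We may therefore fix $t_*,\ell,r$ by Theorem 3.1 for all smooth states near $\mathsf a$. Choose
$$
a_1=r+10,\qquad \beta=2(a_1+\ell)+1,\qquad \alpha=\beta-\ell,\qquad a_2=2\alpha,
$$
and put $\mu_1=\beta+\ell+4$ and $\mu_0=\mu_1+a_2$. In the simple case these are absolute constants.

Let $\mathsf a^*$ be a mollification of $\mathsf a$, and define
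$$
\Theta(\mathsf b,\mathsf w,\Xi)=\Big(\mathsf b,\ \big(\mathbb F(\mathsf a^*+\mathsf b+\mathsf w,\Xi)-\mathbb F(\mathsf a^*+\mathsf b,0)\big)\big|_{t<t_*}\Big).
$$
Here $\mathsf w$, $\Xi$ and the second component of $\Theta$ vanish for $t<0$. With $s=a+\ell+4$, the space $E_a$ carries the norm of $\mathcal X^s\times\mathcal X^s\times H^s$, and $F_a$ that of $\mathcal Y^s\times H^s$.

*The hypotheses of Proposition 5.1.* The map $\Theta$ is built from derivatives, traces, smooth functions and one composition. The bound on $\Theta''$ therefore follows from the Moser inequalities.

The $\mathsf b$-derivative of the second component maps $\mathcal Y^s$ tamely into $H^s$ and vanishes for $t<0$. We subtract it from the right-hand side, apply §5.2, and extend beyond $t_*$. This gives a right inverse $\Psi$ that satisfies (3.1) for integer $s$.

For real $s$, let $n=\lfloor s\rfloor$. Split the extended right-hand side at the frequency $\Lambda_0=K_{n+1}^{1/(n-\ell-4)}$. On the high part, the tame term is dominated by the $H^n$ norm, so we can interpolate between $n$ and $n+1$. The low part contributes at most $C\Lambda_0K_{n+1}$ times its $F_0$ norm. Since $K_{\ell+5}$ is bounded, log-convexity of Sobolev norms gives $\Lambda_0K_{n+1}\le CK_{n+2}$. Thus (3.1) holds for real $s$ with $K_{s+2}$ in place of $K_s$, which is the required estimate.

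For $a\le a_2$, all the constants involve only $\|\mathsf a^*\|_{\mathcal X^{\mu_0}}\le C\|\mathsf a\|_{\mathcal X^{\mu_0}}$. Hence $\delta_2$ does not depend on the mollification parameter.

*Existence.* Let $\mathsf a'$ be the approximate solution for $\mathsf a_0'$ given by Lemma 4.1. Let $\chi$ be a cutoff equal to $1$ on $[-1,1]$. We solve
$$
\Theta(\mathsf b,\mathsf w,\Xi)=\big(\mathsf a'-\mathsf a^*,\ -\chi(t/T)\mathbf 1_{t>0}\,\mathbb F(\mathsf a',0)\big). \tag{5.2}
$$
First choose $\mathsf a^*$ close to $\mathsf a$ in $\mathcal Y^{\mu_1}$. Next choose $T$ small. By Hardy's inequality, $\chi(t/T)\mathbf 1_{t>0}\mathbb F(\mathsf a,0)\to0$ in $H^{\mu_1}$ as $T\to0$. Finally choose $\delta$ small.

The right side of (5.2) is then small in $F_\beta$, and it belongs to $\mathcal Y^\mu\times H^\mu$. Proposition 5.1 gives $\mathsf w\in\mathcal X^{\mu-\ell}$, small in $\mathcal X^{\mu_1-\ell}$. The pair $\mathsf u'=\mathsf a'+\mathsf w$ solves (1.2) on $[0,T]$.

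*Stability and uniqueness.* Let $\mathsf u''$ be another solution, and put $\mathsf d=\mathsf u''-\mathsf u'$. Lift the time traces of $\mathsf d$ to a pair $\mathsf d_0$ with
$$\|\mathsf d_0\|_{\mathcal X^{\ell+5}}\le C[\![\mathsf a_0''-\mathsf a_0']\!]_{\mu_0}.$$
Then $\mathsf d-\mathsf d_0$ extends by zero to $t<0$.

By density, (3.1) with $s=\ell+4$ holds at the basic state $\mathsf u'$, for functions in $\mathcal X^{\ell+5}$ that vanish in the past. We have $\mathbb L(\mathsf u')=0$ on $[0,T]$, and $(\mathbb L',\mathbb B')\mathsf d$ is quadratic in $\mathsf d$. Hence, for $T'\le T$,
$$
\|\mathsf d\|_{\mathcal X^4_{T'}}\le C\|\mathsf d_0\|_{\mathcal X^{\ell+5}}+C\|\mathsf d\|_{\mathcal X_{T'}^{\ell+5}}\|\mathsf d\|_{\mathcal X^4_{T'}} .
$$
For two of the constructed solutions, take $T'=T$. The last term is absorbed, which gives (1.4).

If instead the data coincide, then $\mathsf d_0=0$, and $C$ is uniform in $T'$ because $\mathsf d$ vanishes in the past. Suppose that $\mathsf d=0$ up to a time $t_1<T$. Then $\|\mathsf d\|_{\mathcal X_{T'}^{\ell+5}}\to0$ as $T'\downarrow t_1$, so $\mathsf d$ also vanishes slightly beyond $t_1$. Thus $\mathsf d=0$ on $[0,T]$. ∎

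In particular, smooth admissible data are stable.

## 6. Necessity of the Conditions

Suppose that a datum in $\mathcal D^\infty$ is stable but not admissible. Stability is an open property, so we may perturb the datum, using Lemma 4.2 to restore compatibility.

If $\inf(\mathsf V-\mathsf V_M)\le0$, we add a small localized tangential velocity to $\boldsymbol u_0^+$. Otherwise $\inf(|G|+|X_0G|)=0$, and we use (4.1) near a point where this quantity is very small. We obtain a stable datum for which, at some point of the front, either

* **(A)** $0<\mathsf V<\mathsf V_M$, or
* **(B)** $\mathsf V>\mathsf V_M$ and $G=X_0G=0$.

### 6.1. The dual problem

Let $(U,\varphi)$ be the corresponding smooth solution. For $W_0\in C_c^\infty(\{y>0\})$, the data $(U_0+\epsilon W_0,\varphi_0)$ are compatible. By (1.4), the difference quotients of their solutions are bounded in $\mathcal X_T^4$. A weak limit gives a solution of $\mathcal LW=0$, $\mathbb B'=0$ with initial value $(W_0,0)$ and
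$$
\|(W,\psi)\|_{\mathcal X_T^4}\le C\|W_0\|_{H^{\mu_0+1}}. \tag{6.1}
$$

The rest of the argument is local. After a rigid motion and a Galilean transformation, the chosen point is the origin, $\nabla_{t,x}\varphi(0)=0$ and $\lambda_0(0)=0$. These transformations preserve $G$. They also preserve $X_0$, which is differentiation along the velocity $(c_-\boldsymbol u^++c_+\boldsymbol u^-)/(c_++c_-)$.

Let $\mathcal L^{\mathsf T}$ be the formal transpose of $\mathcal L$ in the physical variables. Let $Z^\pm=(Z_0,\boldsymbol Z,Z_3)^\pm$ be supported near the origin, with $\theta_\pm\boldsymbol Z^\pm\cdot N=\xi$ on the front. The boundary flux is $[kZ_0\,\boldsymbol w\cdot N+\theta q\,\boldsymbol Z\cdot N]$. Green's formula and $\mathbb B'=0$ therefore give
$$
\begin{gathered}
\int_{t=0}W_0\cdot Z=\int_{t>0}W\cdot\mathcal L^{\mathsf T}Z-\int_{t>0}\psi\,\mathcal BZ\,dx\,dt,\\
\mathcal BZ:=k[(D+\alpha)^{\mathsf T}Z_0]-\alpha_0\xi .
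\end{gathered}\tag{6.2}
$$

For every $n$ we shall construct functions $Z^\varepsilon$ of this kind such that, as $\varepsilon\to0$,
$$
|\mathcal L^{\mathsf T}Z^\varepsilon|+|\mathcal BZ^\varepsilon|\le C_n\varepsilon^n,\qquad |\nabla Z^\varepsilon|\le C_n\varepsilon^{-2},\qquad |Z^\varepsilon(0,0,\varepsilon^2)|\ge c>0. \tag{6.3}
$$
Take for $W_0$ a suitably directed bump of radius $\varepsilon^3$ centered at $(0,\varepsilon^2)$. Then (6.1)–(6.3) give $\varepsilon^6\le C_n\varepsilon^{n-3(\mu_0+1)}$. For large $n$ this is a contradiction.

In the variables of §2.2, $-\mathcal L^{\mathsf T}$ has the form (2.3) with $k$ and $\theta$ interchanged. We solve (3.6) for it to all orders. This time we take the other root, $\zeta_1=(-\omega+in_1\eta)/n_2$, and normalize $\mathbf r$ so that $\theta\boldsymbol Z\cdot N=1$ on the front. These formal symbols are holomorphic in $\lambda\notin I_+\cup I_-$.

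Formally, if
$$
(\partial_y+\boldsymbol\zeta^\pm)z^\pm=0,\qquad z^\pm|_{y=0}=\xi, \tag{6.4}
$$
then $Z^\pm=\mathbf r^\pm z^\pm$ satisfies $\mathcal L^{\mathsf T}Z=0$ and $\mathcal BZ=\mathbf B\xi$. Here $\mathbf B$ is a formal symbol of order one, with principal part
$$
B^{(1)}=b\Big(\frac{\sigma_+^2}{\theta_+\omega_+}+\frac{\sigma_-^2}{\theta_-\omega_-}\Big).
$$
By (2.5), $B^{(1)}$ is a nonvanishing multiple of $\mathfrak D$. It is purely imaginary for $\lambda\in J$.

Below, formal symbols act on oscillatory power series in $\varepsilon$ by Taylor expansion, and this action respects $\#$. The resulting series $Z$ solve the differential equations $\mathcal L^{\mathsf T}Z=0$ and $\mathcal BZ=0$ to all orders. Their coefficients will decay rapidly in the scaled variables. Truncating the series and multiplying by a fixed cutoff then gives (6.3).

### 6.2. Case (A)

By Lemma 2.1(c), $B^{(1)}$ vanishes over the origin at a point $(\tau_*,1)$ with $\operatorname{Re}\tau_*<0$. At that point $\operatorname{Re}\zeta_1^\pm>0$. Put $(t,x,y)=(\varepsilon^2t',\varepsilon x',\varepsilon^2y')$ and seek
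$$
\xi=e^{ix/\varepsilon^2}e^{\tau_*t'}\sum_{j\ge0}\varepsilon^ja_j(t',x'),
$$
where each $a_j$ is a polynomial in $t'$ with coefficients in $C_c^\infty$.

The equation $\mathbf B\xi=0$ prescribes $B^{(1)}(0;\tau_*+\partial_{t'},1)a_j$ in terms of the preceding coefficients. A nonzero power series in $\partial_{t'}$ is surjective on polynomials. So we may start from any $a_0(x')$ with $a_0(0)=1$ and continue indefinitely.

Equation (6.4) is solved in the same way, with an additional factor $e^{-\zeta_1^\pm y'}$ and with polynomials in $(t',y')$. All coefficients decay rapidly for $t',y'\ge0$, as required.

### 6.3. Case (B)

Now $d_i=X_0d_i=0$ at the origin, for $i=1$ or $i=2$. Write $d=d_i$ and $X'=X_i$. Near $(\tau,\eta)=(0,1)$ we have
$$
\mathbf B=e\#X'\#X_0+\boldsymbol\beta .
$$
Here $e$ is homogeneous of degree $-1$ and $\boldsymbol\beta$ has order zero. Let $e_0$ and $\beta_0$ be the values of their principal parts over the origin at $(0,1)$. Then $e_0\in i\mathbb R\setminus\{0\}$.

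**Lemma 6.1.** *After an arbitrarily small perturbation of the datum that preserves (B), one has $\operatorname{Re}\beta_0\ne0$.*

*Proof.* Fix $U^\pm(0)$. The first step of the recursion (3.6) shows that $\beta_0$ is a linear function of the jet $(\nabla U^\pm,\nabla^2\varphi)(0)$, time derivatives included. So is $\nabla_{t,x}G(0)$.

We compute both on a uniformly accelerated flow. This is the exact local solution with
$$\varphi=gt^2/2,\qquad u=gt,\qquad v^\pm,\,S^\pm\ \text{constant},\qquad P^\pm=P^\pm(y),\quad P'=-g/\theta,$$
where $y=x_2-gt^2/2$. On it $G\equiv0$. Moreover, $\mathsf m=v/c$ satisfies $\mathsf m^2=2$ at $y=0$ on both sides.

For $Z$ proportional to $e^{i\eta x}$ and independent of $t$, the transposed equations reduce to
$$
\theta Z_2'=-i\eta v(1-\mathsf m^{-2})Z_0,\qquad kZ_0'=P'Z_0-i\eta vZ_2 .
$$
Since $\theta'/\theta=(1-1/k)P'$, the ratio $\Upsilon=kvZ_0/(\theta Z_2)$ satisfies
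$$
\Upsilon'=\Big(\frac2k-1\Big)P'\Upsilon-i\eta k\mathsf m^2+\frac{i\eta}k(1-\mathsf m^{-2})\Upsilon^2 .
$$
Expand $\Upsilon=\Upsilon_0+\Upsilon_1/(i\eta)+\cdots$. Then $\Upsilon_0^2=k^2\mathsf m^4/(\mathsf m^2-1)$, which is stationary at $\mathsf m^2=2$. Hence $\Upsilon_0'=0$ at $y=0$, and the next order gives $\Upsilon_1=(k-2)P'$ there. As $\mathcal BZ=-[i\eta\Upsilon+P']\xi$, we find
$$
\beta_0=-(k-1)[P']=(k-1)\,g\,[1/\theta].
$$
This is real and nonzero for $g\neq0$. Indeed, $c_+=c_-$ and $G=0$ would force $\mathsf V=\mathsf V_M$.

Now add $-\epsilon y\chi(x,y)/\theta_\pm(0,x,0)$ to $P_0^\pm$, in the variables of (1.2), where $\chi$ is a cutoff equal to $1$ near the chosen point. The compatibility conditions of orders zero and one are preserved. Lemma 4.2 restores the others by corrections that are $O(y^2)$.

The jet at the origin changes by that of an accelerated flow with a small $g\ne0$. Thus (B) is preserved, while $\operatorname{Re}\beta_0$ changes. ∎

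Let $\phi$ solve $X_0\phi=0$ with $\phi(0,x)=x$. Extend it to real phases on the two sides by the eikonal equations of (6.4). Put $(t,x,y)=\varepsilon(t',x',y')$ and seek
$$
\xi=e^{i\phi/\varepsilon^2}\sum_{j\ge0}\varepsilon^ja_j(t',x').
$$
We have
$$e^{-i\phi/\varepsilon^2}X'X_0\,e^{i\phi/\varepsilon^2}=(X'+i\varepsilon^{-2}d\,\phi_x)X_0 .$$
Also $d=\varepsilon\,d_x(0)x'+O(\varepsilon^2)$, because $d=\partial_td=0$ at the origin. The leading operator in the equation $\mathbf B\xi=0$ is therefore
$$
e_0\big(\partial_{t'}+i\,d_x(0)x'\big)\partial_{t'}+\beta_0 .
$$

By Lemma 6.1, $\beta_0/e_0$ is not real. For small $|x'|$, this ordinary differential operator thus has a simple characteristic root $\varsigma(x')$ with $\operatorname{Re}\varsigma\le-c<0$. Take $a_0=\chi(x')e^{\varsigma(x')t'}$, where $\chi$ has small support and $\chi(0)=1$. Each later $a_j$ is then found as $e^{\varsigma t'}$ times a polynomial in $t'$, with smooth coefficients supported in $\operatorname{supp}\chi$.

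In (6.4), the leading operator is $\partial_{y'}-\nu_0\partial_{t'}-\nu_1\partial_{x'}$. Its coefficients are real constants, and $\nu_0=\partial_\tau\omega>0$. The interior coefficients are therefore polynomials in $y'$, whose coefficients have the preceding form in the variables $(t'+\nu_0y',\,x'+\nu_1y')$. They decay rapidly for $t',y'\ge0$.

This establishes (6.3) in both cases and completes the proof of Theorem 1.2. ∎
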